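\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\newtheorem{Corollary}[main]{Corollary}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sph}{\mathbf{S}}
\newcommand{\CP}{\mathbf{C}P}
\newcommand{\RP}{\mathbf{R}P}
\newcommand{\x}{\times}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sq}{Sq}

\begin{document}

\title{Double disk bundles in dimensions six and seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

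\begin{abstract}
The smooth, closed, simply connected $6$-manifolds which are unions of two disk bundles are classified up to diffeomorphism, with no restriction on the Betti numbers. In particular, their homology is torsion free. In dimension seven, exactly seven rationally elliptic rational homotopy types contain such a union, and all possible Betti numbers are determined.
\end{abstract}

\maketitle

\section{Introduction}

A closed manifold is a \emph{double disk bundle} if it results from gluing two disk bundles to one another by a diffeomorphism of their boundaries. On simply connected manifolds, cohomogeneity-one actions and isoparametric functions give rise to such decompositions, and Grove's Double-Soul Conjecture \cite{Gr} predicted that non-negative sectional curvature does so as well. Counterexamples have recently been found, one of them in dimension $24$ \cite{GGQ}. In low dimensions, on the other hand, one may hope to list all simply connected double disk bundles.

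This was done in dimension four by Ge and Radeschi \cite{GR}, and in dimension five by DeVito, Galaz-Garc\'ia and Kerin \cite{DGK}. The latter authors also proved that a simply connected double disk bundle is rationally elliptic if it has dimension six and $b_2\le 3$, or dimension seven and $b_2\le 2$. They showed, moreover, that $\sph^6$ and $\sph^3\x\sph^3$ are the only six-dimensional examples with $b_2=0$ or $b_3\ne0$. The result on rational spheres was extended to all even dimensions in \cite{DK}. The $6$-manifolds with $b_2>0=b_3$, among which are all the rationally hyperbolic examples, remained unclassified. The first purpose of this article is to complete the classification.

By work of Wall \cite{Wa1} and Jupp \cite{Ju}, a closed, simply connected, oriented $6$-manifold $M$ with $H^3(M;\Z)=0$ is determined by the cubic form on $H=H^2(M;\Z)$ and the classes $w_2$ and $p_1$. The answer is phrased in these terms. Classes of degree six are identified with integers. For $x\in H$, let $q_x(a,b)=xab$ and let $\sigma(x)$ be the signature of $q_x$. Call a bilinear form \emph{smooth} if it is the intersection form of a smooth, closed, simply connected $4$-manifold.

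\begin{main}\label{A}
A smooth, closed, simply connected $6$-manifold $M$ is a double disk bundle if and only if either $M$ is diffeomorphic to $\sph^3\x\sph^3$, or $H^3(M;\Z)=0$ and at least one of the following holds.
\begin{enumerate}[\rm(i)]
\item $b_2(M)\le1$.
\item $b_2(M)=2$, and there is $y\in H$ with $q_y$ unimodular and $p_1y=y^3+3\sigma(y)$.
\item $b_2(M)=2$, and $H$ has a basis $y,v$ with $q_y$ even and unimodular and
\[
p_1y=4y^3,\qquad yv^2\equiv2 \pmod 8,\qquad v^3\equiv3\pmod 8 .
\]
\item There are primitive classes $x_\pm\in H$ with $x_-x_+=0$ such that:
\begin{enumerate}[\rm(a)]
\item for both signs, $q_{x_\pm}$ induces a smooth form on $H/\langle x_\mp\rangle$, and $p_1x_\pm=x_\pm^3+3\sigma(x_\pm)$;
\item if the divisibility $d$ of $x_+$ in $H/\langle x_-\rangle$ is at least $3$, then $x_+-x_-=dz$ for some $z\in H$, and
\[
\bigl(\sigma(x_+)-\sigma(x_-)\bigr)\sin^2(\pi j/d)=dz^3\quad\text{for all integers } 0<j<d/2 .
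\]
\end{enumerate}
\end{enumerate}
\end{main}

Here the zero class has divisibility $0$. The last equation says that $\sigma(x_+)-\sigma(x_-)$ equals $4z^3$ if $d=3$ and $8z^3$ if $d=4$, and that it and $z^3$ both vanish if $d\ge5$. For $b_2(M)\le8$, the word ``smooth'' in (iv) simply means ``unimodular''. In general, odd indefinite unimodular forms are smooth, definite ones are smooth precisely when they are diagonal \cite{Do}, and the even indefinite case is the subject of the $11/8$-conjecture. This reference to four-dimensional geography cannot be avoided; see Remark \ref{R:geog}.

\begin{Corollary}\label{B}
Every simply connected double disk bundle of dimension six has torsion-free homology.
\end{Corollary}

The rationally elliptic $6$-manifolds excluded in \cite{DGK} are excluded by their torsion. It turns out that entire rational homotopy types are ruled out too.

\begin{Corollary}\label{C}
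Infinitely many rational homotopy types of closed, simply connected, rationally elliptic $6$-manifolds contain no double disk bundle.
\end{Corollary}

In dimension seven there are infinitely many rationally elliptic types \cite{He}, and it was asked at the end of \cite{DGK} whether they all contain double disk bundles. Only finitely many do, so that rational ellipticity in the theorem of \cite{DGK} may be replaced by a list.

\begin{main}\label{D}
A smooth, closed, simply connected $7$-manifold with $b_2\le2$ is rationally homotopy equivalent to a simply connected double disk bundle if and only if it is rationally homotopy equivalent to one of
\[
\sph^7,\quad \sph^3\x\sph^4,\quad \sph^2\x\sph^5,\quad \sph^3\x\CP^2,\quad \sph^3\x\sph^2\x\sph^2,\quad \sph^3\x(\CP^2\#\CP^2),
\]
or the unit tangent bundle of $\sph^2\x\sph^2$.
\end{main}

Without any bound on $b_2$, there is still a sharp restriction.

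\begin{main}\label{E}
A pair $(b_2,b_3)$ of non-negative integers occurs as the Betti numbers of a simply connected, seven-dimensional double disk bundle if and only if $b_3\le\max\{1,b_2-1\}$.
\end{main}

No diffeomorphism classification is obtained in dimension seven. The rationally hyperbolic types in that dimension are restricted by Proposition \ref{P:7}, but they are not listed.

The proofs build on the results of \cite{GH} and \cite{DGK}. Decompositions are constructed by means of Kreck's modified surgery \cite{Kr2}. The combination of Reidemeister torsion and the $G$-signature is modelled on the classification of fake lens spaces \cite[\S14E]{Wa2}, and related methods were applied to circle bundles over $4$-manifolds in \cite{HS} and \cite{Ot}. Case (iii) depends on the smooth fake $\RP^4\#\CP^2$ of Ruberman and Stern \cite{RS}.

\textbf{Organization:} Section \ref{S:prelim} fixes notation and recalls the results which are used. Section \ref{S:surgery} develops two surgery tools. The conditions of Theorem \ref{A} are shown to be necessary in Section \ref{S:nec} and sufficient in Section \ref{S:suff}. Dimension seven is treated in Section \ref{S:7}.

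\section{Preliminaries}\label{S:prelim}

\subsection{Terminology and notation}

Manifolds are smooth, and coefficients are integral unless stated otherwise. A simply connected double disk bundle is written $M=DB_-\cup_LDB_+$, with sphere bundles $\sph^{\ell_\pm}\to L\to B_\pm$. By \cite[Propositions 4.1 and 4.2]{DGK}, it may be assumed that the \emph{singular leaves} $B_\pm$ are connected and that $\ell_\pm\ge1$.

The following facts are due to Grove and Halperin \cite{GH}; see also \cite[Theorem 4.4]{DGK}. The space $L$ is nilpotent. The leaf $B_\pm$ is orientable if $\ell_\pm$ is even. The group $\pi_1(L)$ is generated by the classes $t_\pm$ of the fibers, where $t_\pm=1$ if $\ell_\pm\ge2$. In particular, $\pi_1(B_\pm)$ is cyclic and generated by $t_\mp$.

If $\Z^w$ denotes the orientation system, excision and the Thom isomorphism give exact sequences
\begin{equation}\label{E:les}
\cdots\to H^{j-\ell_\mp-1}(B_\mp;\Z^w)\to H^j(M)\to H^j(B_\pm)\to H^{j-\ell_\mp}(B_\mp;\Z^w)\to\cdots.
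\end{equation}
An oriented leaf $B_\pm$ of codimension two has a Poincar\'e dual $x_\pm\in H^2(M)$, which restricts to the Euler class on $B_\pm$ and to zero on $B_\mp$. Since $B_\mp\simeq M\smallsetminus B_\pm$,
\begin{equation}\label{E:pi1}
\pi_1(B_\mp)\cong\Z/m_\pm\Z,\quad\text{where $m_\pm$ is the divisibility of $x_\pm$.}
\end{equation}

\subsection{Six-manifolds}

A simply connected, closed $6$-manifold with $H^3=0$ has torsion-free homology, by Poincar\'e duality and the Universal Coefficient Theorem.

\begin{theorem}[Wall \cite{Wa1}, Jupp \cite{Ju}]\label{T:WJ}
Closed, simply connected, oriented $6$-manifolds with $H^3=0$ are classified up to diffeomorphism by $H=H^2$, its symmetric trilinear form, $w_2\in H/2H$ and $p_1\in\operatorname{Hom}(H,\Z)$. Such a system of invariants occurs if and only if $c^3\equiv p_1c\pmod{48}$ for every lift $c\in H$ of $w_2$.
\end{theorem}

Two standard observations will be used freely. By the Wu formula for $\Sq^2(xa)$, the class $w_2+x$ is characteristic for $q_x$. By the Signature Theorem, a submanifold dual to $x$ has signature $(p_1x-x^3)/3$.

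\subsection{Torsion and the $G$-signature}

Let $L\to B$ be an oriented circle bundle with fiber class $t$, and let $\rho$ be a unitary character of $\pi_1(L)$ with $\rho(t)\neq1$. Filtering $L$ by the cells of $B$ shows that $L$ is $\rho$-acyclic, and that its Reidemeister torsion \cite{Mi1} satisfies
\begin{equation}\label{E:tors}
|\tau_\rho(L)|=|\rho(t)-1|^{\chi(B)}.
\end{equation}

Let $g$ be an orientation-preserving diffeomorphism of finite order of a closed $6$-manifold. Suppose that its fixed set consists of oriented $4$-manifolds $Y_k$, whose normal bundles have Euler classes $z_k$ and are rotated through angles $\theta_k$. The $G$-Signature Theorem \cite[(6.12)]{AS} states that, up to a factor $\pm i$, the $g$-signature is
\begin{equation}\label{E:gsig}
\sum_k\cot(\theta_k/2)\Bigl(\sigma(Y_k)-\csc^2(\theta_k/2)\,z_k^2[Y_k]\Bigr).
\end{equation}
In particular, this sum vanishes if the $6$-manifold has $b_3=0$.

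\section{Surgery on double disk bundles}\label{S:surgery}

Let $\xi$ be a sum of complex line bundles over a connected CW complex $K$. A \emph{$\xi$-manifold} is a compact, oriented manifold $N$ with a map $f\colon N\to K$ and a spin structure on $TN\oplus f^*\xi$. Pull-backs of bundles and of cohomology classes keep their names. For a lattice $H$, let $K_H$ be the product of copies of $\CP^\infty$ with $H^2(K_H)=H$. The disk and circle bundles of a line bundle $\lambda$ are denoted by $D(\lambda)$ and $S(\lambda)$.

The first tool replaces a submanifold of codimension two by a prescribed one.

\begin{lemma}\label{L:replace}
Let $N^6$ be a $\xi$-manifold over $K=K_H$ and let $\lambda$ be a line bundle over $K$. Let $Y$ be the zero set of a transverse section of $\lambda|_N$ having no zeros on $\partial N$. Let $B\to K$ be a closed, oriented $4$-manifold with $w_2(B)=w_2(\xi\oplus\lambda)$, $\sigma(B)=\sigma(Y)$ and $[B]=[Y]\in H_4(K)$. Then $N$ is $\xi$-bordant, relative to its boundary, to $D(\lambda|_B)\cup W$, where $W\to K$ lifts to $S(\lambda)$. The lift is tautological on $S(\lambda|_B)$ and is given by the section on $\partial N$.
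\end{lemma}

\begin{proof}
Both $Y$ and $B$ are $(\xi\oplus\lambda)$-manifolds. The bordism group of these in dimension four is torsion free. Indeed, if $w_2(\xi\oplus\lambda)=0$, it is $\Omega_4^{\rm Spin}(K)$. The only torsion term $H_2(K;\Z_2)$ in the Atiyah--Hirzebruch spectral sequence is then killed, because $\Sq^2$ is injective on $H^2(K;\Z_2)$. Otherwise, split off a factor $\CP^\infty$ whose generator lifts $w_2(\xi\oplus\lambda)$. The group becomes $\Omega_4^{{\rm Spin}^c}$ of the remaining factors, and the coefficients $\Z,0,\Z,0,\Z^2$ contribute no torsion. Bordism classes are therefore detected rationally, that is, by the signature and the class in $H_4(K)$.

Let $Z$ be a bordism from $Y$ to $B$, and attach $D(\lambda|_Z)$ to $N\x[0,1]$ along a tubular neighborhood of $Y\x\{1\}$. The new end is $D(\lambda|_B)\cup W$, where $W$ is the union of $S(\lambda|_Z)$ and the exterior of $Y$. The tautological section and the given one combine to lift $W$ to $S(\lambda)$.
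\end{proof}

Note that $\pi_3(S(\lambda))=0$. Moreover, if $B$ is simply connected and $H\to H^2(B)$ is an isomorphism, then $S(\lambda|_B)\to S(\lambda)$ induces isomorphisms on $\pi_1$ and $\pi_2$. The second tool is adapted to this situation.

\begin{proposition}\label{P:straight}
Suppose that $\pi=\pi_1(K)$ is cyclic and $\pi_3(K)=0$. Let $W^6$ be a $\xi$-manifold with two boundary components $L_0$ and $L_1$, such that both maps $L_i\to K$ induce isomorphisms on $\pi_1$ and $\pi_2$. If $3\le|\pi|<\infty$, assume in addition that:
\begin{enumerate}[\rm(1)]
\item for each non-trivial character $\rho$, both $L_i$ are $\rho$-acyclic and $|\tau_\rho(L_0)|=|\tau_\rho(L_1)|$;
\item the $G$-signature of the $\pi$-cover of $W$ vanishes.
\end{enumerate}
Then $W$ is $\xi$-bordant, relative to its boundary, to a manifold diffeomorphic to $L_0\x[0,1]$.
\end{proposition}

\begin{proof}
Put $\Lambda=\Z[\pi]$. After surgeries below the middle dimension, which preserve (2), $W$ is connected and $W\to K$ induces isomorphisms on $\pi_1$ and $\pi_2$ \cite{Kr2}. The pairs $(W,L_i)$ are then $2$-connected. By duality, their only non-zero homology modules are $V_i=H_3(W,L_i;\Lambda)$. These are stably free and stably based, and the intersection pairing $V_0\x V_1\to\Lambda$ is non-singular and simple \cite[\S2]{Wa2}. After connected sums with $\sph^3\x\sph^3$, they are free with preferred bases.

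As $\pi_2(L_i)\to\pi_2(W)$ is injective, the maps $\pi_3(W)\to\pi_3(W,L_i)\cong V_i$ are surjective. By non-singularity, the kernel of each is the radical of the intersection form on $\pi_3(W)$. They therefore induce an isomorphism $\iota\colon V_0\to V_1$.

This isomorphism is simple. If $|\pi|\le2$ or $\pi=\Z$, the Whitehead group vanishes. Otherwise $SK_1(\Lambda)=0$ \cite{Ol}, so it suffices to examine the unit $u=\det\iota$. For $\rho\ne1$, both $V_i\otimes_\rho\C$ are identified with $H_3(W;\C_\rho)$. The product formula for torsion \cite{Mi1}, applied to the two pairs $(W,L_i)$, gives $|\rho(u)|=|\tau_\rho(L_0)/\tau_\rho(L_1)|^{\pm1}=1$. The trivial character sends $u$ to $\pm1$. By Parseval's identity, the squares of the coefficients of $u$ sum to $1$, and so $u\in\pm\pi$.

Represent the preferred basis of $V_0$ by immersed $3$-spheres. Their normal bundles are trivial, because $\pi_2(SO(3))=0$. Intersections and self-intersections make $V_0$ a simple, non-singular, skew quadratic form \cite[Theorem 5.2]{Wa2}, which defines a class $\theta\in L_6^s(\pi)$. For finite cyclic $\pi$, this group is detected by the $G$-signature and the ordinary Arf invariant (\cite{HT}; see \cite[Theorem 2.1]{MW}). For $|\pi|\le2$, and also for $\pi=\Z$ \cite{Sh}, the Arf invariant alone suffices. The $G$-signature of $\theta$ is that in (2). The Arf invariant can be changed at will: form the connected sum with $\sph^3\x\sph^3$, and represent the new basis elements by the two factors, each with one local double point inserted. Hence it may be assumed that $\theta=0$.

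After further connected sums, $V_0$ has a preferred hyperbolic basis $e_j,f_j$. By the Whitney trick, the $e_j$ are represented by disjoint, embedded spheres. The $\xi$-structure extends over the trace of surgery on these, as $\pi_3(K)=0$. The surgery cancels the $e_j$ and the $f_j$ and produces an $s$-cobordism, as in the proof of \cite[Theorem 5.6]{Wa2}. The $s$-Cobordism Theorem completes the proof.
\end{proof}

\section{Double disk bundles in dimension $6$}\label{S:nec}

In this section, $M=DB_-\cup_LDB_+$ is simply connected of dimension six, and $H=H^2(M)$. If $b_2(M)=0$ or $b_3(M)\ne0$, then $M$ is $\sph^6$ or $\sph^3\x\sph^3$ by \cite[Theorems D and 6.8]{DGK}. The three theorems below cover all other cases, and so prove that the conditions of Theorem \ref{A} are necessary.

\begin{theorem}\label{T:big}
Suppose that $b_2(M)>0=b_3(M)$ and $\ell_+\ge2$. Then $H^3(M)=0$, and {\rm(i)} or {\rm(ii)} holds.
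\end{theorem}

\begin{proof}
The leaf $B_-$ is simply connected, and $H$ injects into $H^2(B_-)$ by \eqref{E:les}. Thus $\dim B_-\in\{2,4\}$ and $H^{2-\ell_-}(B_-)=0$, so that $H^3(M)$ injects into $H^3(B_+)$. The latter is torsion free, since $\dim B_+\le3$ and $B_+$ is orientable if $\dim B_+=3$. Hence $H^3(M)=0$.

If $b_2(M)\ge2$, then $\dim B_-=4$, and \eqref{E:les} gives $b_2(B_+)-b_1(B_+)=b_2(M)-1\geq 1$. This forces $B_+=\sph^2$ and $b_2(M)=2$. Now $H\to H^2(B_-)$ is an isomorphism, and $y=x_-$ satisfies (ii).
\end{proof}

For the rest of the section, $\ell_\pm=1$.

\begin{lemma}\label{L:leaf}
Let $B\in\{B_\pm\}$. If $B$ is orientable, then either $B$ is simply connected, or $\pi_1(B)=\Z$ and $b_2(B)=0$. If $B$ is non-orientable, then $\pi_1(B)=\Z_2$ and $b_2(B)=1$.
\end{lemma}

\begin{proof}
The argument uses only that $\pi_1(B)$ is cyclic and that $L$ is orientable and nilpotent, properties which pass to finite covers. Let $B'\to B$ be a connected finite cover, with induced cover $L'\to L$. By nilpotence, $H^*(L;\Q)\cong H^*(L';\Q)$.

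Suppose that $B$ is orientable, and let $C^*$ be the complement of $H^*(B;\Q)$ in $H^*(B';\Q)$ which is preserved by the deck group. By the Gysin sequence, the Euler class induces isomorphisms $C^j\to C^{j+2}$ for all $j$. Hence $C^*=0$ and $\chi(B')=\chi(B)$. If $\pi_1(B)\neq1$, there is such a cover of degree greater than one, and so $0=\chi(B)=2-2b_1(B)+b_2(B)$. The first claim follows.

Suppose that $B$ is non-orientable, and let $B'$ be its orientation cover. The deck involution changes the sign of the Euler class. By the Gysin sequence, this class is non-zero and spans the $(-1)$-eigenspace of $H^2(B';\Q)$. The involution reverses the intersection form, so its two eigenspaces have equal dimension. Thus $b_2(B)=1$ and $b_2(B')=2$, and $B'$ is simply connected by the first claim.
\end{proof}

\begin{theorem}\label{T:or}
If $B_\pm$ are both orientable, then either $M\cong\sph^3\x\sph^3$, or $H^3(M)=0$ and {\rm(iv)} holds.
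\end{theorem}

\begin{proof}
If one leaf has fundamental group $\Z$, then its Euler class is torsion by Lemma \ref{L:leaf}, so $b_1(L)=2$. Both leaves then have infinite fundamental group, and $M\cong\sph^3\x\sph^3$ by \cite[Theorem 6.4]{DGK}. Otherwise both leaves are simply connected. Then \eqref{E:les} shows that $H^3(M)=0$, that $x_\pm$ are primitive, and that
\begin{equation}\label{E:quot}
H^2(B_\pm)=H/\langle x_\mp\rangle .
\end{equation}
Since $B_\pm$ are disjoint, $x_-x_+=0$, and (iv)(a) follows.

The group $\pi_1(L)$ is cyclic of order $d$ and is generated by either of $t_\pm$. It is also the cokernel of $(x_-,x_+)\colon H_2(M)\to\Z^2$, with $t_\pm$ as standard generators. Suppose that $d\ge3$, and let $\rho(t_+)=e^{2\pi i/d}$. As $\chi(B_\pm)=b_2(M)+1$, equation \eqref{E:tors} gives $|\rho(t_-)-1|=|\rho(t_+)-1|$. Therefore $t_-=t_+^{\pm1}$. Reversing the orientation of $B_-$ if necessary, $t_-=t_+^{-1}$, which means that $x_+-x_-=dz$ for some $z\in H$.

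The universal cover of $L$ is the circle bundle over $B_\pm$ with Euler class $\pm z$. The two associated disk bundles glue to a closed manifold with $b_3=0$. On it, $t_+^j$ fixes $B_\pm$ and rotates their normal bundles through $\pm2\pi j/d$. Since $z^2[B_+]-z^2[B_-]=dz^3$, formula \eqref{E:gsig} yields
\begin{equation}\label{E:rho}
\cot(\pi j/d)\bigl(\sigma(x_+)-\sigma(x_-)-dz^3\csc^2(\pi j/d)\bigr)=0,\qquad 0<j<d .
\end{equation}
This is equivalent to the equation in (iv)(b).
\end{proof}

\begin{theorem}\label{T:nonor}
If $B_+$ is non-orientable, then $H^3(M)=0$. If $B_-$ is also non-orientable, then $b_2(M)=1$. Otherwise $b_2(M)=2$, and {\rm(ii)} or {\rm(iii)} holds.
\end{theorem}

\begin{proof}
By Lemma \ref{L:leaf}, a non-orientable leaf $B$ has $H^0(B;\Z^w)=0$, $H^1(B;\Z^w)=\Z_2$ and $H^3(B)\cong H_1(B;\Z^w)=0$. If both leaves are non-orientable, then \eqref{E:les} reads
\[
0\to H\to H^2(B_+)\to\Z_2\to H^3(M)\to0 .
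\]
As $H^2(B_+)\cong\Z\oplus\Z_2$ and $H$ is torsion free, $H^3(M)=0$ and $b_2(M)=1$.

Let $B_-$ be orientable. Now \eqref{E:les} gives $H^1(B_-)=0$, so $B_-$ is simply connected. It then gives $H^3(M)=0$ and $b_2(M)=2$, and shows that $H$ has index two in $H^2(B_-)$. By \eqref{E:pi1}, $x_-=2y$ with $y$ primitive. The intersection form of $B_-$ restricts to $2q_y$ on $H$. Hence $q_y$ is unimodular and
\begin{equation}\label{E:sigy}
2p_1y=8y^3+3\sigma(y).
\end{equation}
The group $\pi_1(L)$ is generated by $t_-$. Conjugation by $t_-$ inverts $t_+$, because the bundle over $B_+$ is non-orientable, and so $t_+^2=1$. Since $\pi_1(L)/\langle t_+\rangle=\Z_2$, the order of $\pi_1(L)$ is $2$ or $4$. In both cases, the universal cover of $L$ is a circle bundle over $B_-$ and over the universal cover $\wt B_+$. The associated disk bundles glue to a manifold $\wh M$ with $H^3(\wh M)=0$, on which $\pi_1(L)$ acts with quotient $M$.

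\emph{Suppose that $\pi_1(L)=\Z_4$.} The fixed set of $t_-$ in $\wh M$ is $B_-$, with normal Euler class $y/2$. By \eqref{E:gsig}, $\sigma(y)=\frac12y^2[B_-]=y^3$. If this number is $\pm2$, then $q_y$ is definite and $y$ is characteristic for it. Thus $w_2(M)=0$, and $p_1\equiv w_2^2\pmod 2$ is even. However, \eqref{E:sigy} gives $p_1y=\pm11$. Therefore $\sigma(y)=y^3=p_1y=0$, and (ii) holds.

\emph{Suppose that $\pi_1(L)=\Z_2$.} Then $\wh M\to M$ is a double cover branched along $B_-$. Its tangent bundle differs stably from the pull-back of $TM$ by the difference of the line bundles with classes $y$ and $2y$, so
\[
w_2(\wh M)=w_2(M)+y,\qquad p_1(\wh M)=p_1(M)-3y^2 .
\]
In $\wh M$, the dual of $B_-$ is $y$, and the dual $u$ of $\wt B_+$ changes sign under the involution. The classes $y$ and $u$ are independent mod $2$, because the common boundary is simply connected. Let $v\in H$ lift the mod $2$ dual of $B_+$. Then $v\equiv u\pmod2$ in $\wh M$. Hence $y$ and $v$ are independent mod $2$, and $v$ can be chosen so that they form a basis of $H$. Put $g=(u+v)/2\in H^2(\wh M)$.

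On $B_-$, the class $g$ restricts to $v/2$, so $y,g$ is a basis of $H^2(B_-)$. By \eqref{E:quot}, $y,u,g$ is a basis of $H^2(\wh M)$, and $u,g$ is a basis of $H^2(\wt B_+)$. The involution reverses the orientation of $\wt B_+$, so $u^2=v^2=0$ there. By unimodularity,
\[
\varepsilon:=ug[\wt B_+]=g^2[\wt B_+]=\pm1 .
\]
Thus $w_2(\wt B_+)=u$, and $w_2(\wh M)$ vanishes on $\wt B_+$. It follows that $w_2(M)\in\{0,y\}$.

The number $yv^2=2g^2[B_-]$ is even, so $y^2v$ is odd by unimodularity. In particular, $y$ is not characteristic for $q_y$, and $w_2(M)=y$. Consequently $q_y$ is even, $\sigma(y)=0$ and $p_1y=4y^3$. Since $w_2(B_-)=y$, the number $g^2[B_-]\equiv gy[B_-]=y^2v$ is odd, and $yv^2\equiv2\pmod4$. Theorem \ref{T:WJ}, with $c=y$ and $c=y+2v$, gives
\begin{equation}\label{E:cong}
y^3\equiv0\pmod{16},\qquad p_1v\equiv4v^3+6yv^2+3y^2v\pmod{24}.
\end{equation}
On the other hand, $\wh M$ is spin, so that $4g^3\equiv p_1(\wh M)g\pmod{24}$. Terms of odd degree in $u$ vanish on $[\wh M]$, and $vu^2[\wh M]=2\varepsilon$. In terms of numbers on $M$, the congruence therefore reads
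\[
v^3+3\varepsilon\equiv p_1v-3y^2v\pmod{24}.
\]
Together with \eqref{E:cong}, this yields $v^3\equiv\varepsilon-2yv^2\equiv\pm3\pmod8$. Replacing $v$ by $v+2y$ changes $yv^2$ by $4$ and preserves $v^3$, modulo $8$. After this replacement and a change in the sign of $v$, as needed, (iii) holds.
\end{proof}

\section{Constructing double disk bundles in dimension $6$}\label{S:suff}

Now let $M$ be a closed, simply connected $6$-manifold with $H^3(M)=0$, and let $H=H^2(M)$. Choose a line bundle $\xi$ over $K_H$ with $w_2(\xi)=w_2(M)$, so that $M$ is a $\xi$-manifold. The numbers $abc$ and $p_1a$, for $a,b,c\in H$, are bordism invariants. By Theorem \ref{T:WJ}, it thus suffices to find a simply connected double disk bundle $M'$ which is $\xi$-bordant to $M$, has $H^3(M')=0$, and for which $H\to H^2(M')$ is an isomorphism.

\begin{theorem}\label{T:i-ii}
If {\rm(i)} or {\rm(ii)} holds, then $M$ is a double disk bundle.
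\end{theorem}

\begin{proof}
If $b_2(M)=0$, then $M\cong\sph^6$. If $b_2(M)=1$, then $M$ has a handle decomposition with one handle of each even index and no others \cite{Sm}. It is therefore a union of two $D^4$-bundles over $\sph^2$.

In case (ii), the form $q_y$ has rank two, so it is the intersection form of a simply connected $4$-manifold $B$. Apply Lemma \ref{L:replace} with $c_1(\lambda)=y$ to obtain $D(\lambda|_B)\cup W$. As $y$ is primitive, $S(\lambda)\simeq\CP^\infty$. Push a generator of $\pi_2(\partial W)$ into the interior of $W$, embed it, and remove a tubular neighborhood. By Proposition \ref{P:straight}, what remains of $W$ can be made a product. The result $M'$ is the union of $D(\lambda|_B)$ and a $D^4$-bundle over $\sph^2$. It is simply connected, and \eqref{E:les} gives $H^3(M')=0$ and $H^2(M')\cong H^2(B)=H$.
\end{proof}

\begin{theorem}\label{T:iv}
If {\rm(iv)} holds, then $M$ is a double disk bundle.
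\end{theorem}

\begin{proof}
Choose simply connected $4$-manifolds $B_\pm$ realizing the forms on $H/\langle x_\mp\rangle$, and line bundles $\lambda_\pm$ with $c_1(\lambda_\pm)=x_\pm$. By (iv)(a) and Lemma \ref{L:replace}, $M$ is bordant to $D(\lambda_-|_{B_-})\cup W_1$, where $W_1$ maps to $S(\lambda_-)\simeq K_{H/\langle x_-\rangle}$.

The bundle $\lambda_+$ is trivial over $D(\lambda_-|_{B_-})$. Extend a nowhere-zero section transversally over $W_1$. Its zero set is dual to $x_+$ in a closed manifold bordant to $M$. It therefore has the same signature as $B_+$ and the same class in $H_4(S(\lambda_-))$. A second application of Lemma \ref{L:replace} shows that $M$ is bordant to
\[
D(\lambda_-|_{B_-})\cup W\cup D(\lambda_+|_{B_+}),
\]
where $W$ maps to the torus bundle $K=S(\lambda_-)\x_{K_H}S(\lambda_+)$. Each $B_\pm\to S(\lambda_\mp)$ is an isomorphism on $H^2$. Hence both boundary components of $W$ map to $K$ by isomorphisms on $\pi_1$ and $\pi_2$. The group $\pi_1(K)\cong\Z/d\Z$ is generated by either fiber class $t_\pm$.

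Suppose that $d\ge3$. Then $t_-=t_+^{-1}$ by (iv)(b), and $\chi(B_-)=\chi(B_+)$, so \eqref{E:tors} gives hypothesis (1) of Proposition \ref{P:straight}. Cap off the $d$-fold cover of $W$ with the disk bundles over $B_\pm$ having Euler classes $\pm z$. As these have $b_3=0$, the $G$-signature is unchanged, by Novikov additivity. By \eqref{E:gsig}, its value at $t_+^j$ is a multiple of the left side of \eqref{E:rho}, which vanishes by (iv)(b). This gives hypothesis (2).

For every $d$, therefore, $W$ can be made a product. The resulting double disk bundle $M'$ is simply connected, and $B_+$ is dual to $x_+$ in it. By \eqref{E:les}, $H^3(M')=0$, and $H^2(M')$ is an extension of $H^2(B_-)=H/\langle x_+\rangle$ by $\Z x_+$. Thus $H\to H^2(M')$ is an isomorphism.
\end{proof}

Case (iii) requires two models. Let $E$ be the sum of a trivial real line bundle and the Hopf bundle over $\sph^2$. As $E\otimes\C$ is trivial, $M_0=P(E\otimes\C)$ is $\CP^2\x\sph^2$. The $SO(3)$-invariant decomposition of $\CP^2$, whose singular leaves are the conic and $\RP^2$, decomposes $M_0$ with
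\[
B_-=S(E)\cong\CP^2\#\overline{\CP}^2,\qquad B_+=P(E)\cong\RP^4\#\CP^2 .
\]
For the last diffeomorphism, observe that $P(E)$ is the Hopf disk bundle with antipodal boundary points identified. Let $y$ and $s$ be the generators of $H^2(\CP^2)$ and $H^2(\sph^2)$, and put $v=y+s$. Then $B_-$ is dual to $2y$, $w_2(M_0)=y$, and
\begin{equation}\label{E:M0}
y^3=0,\quad y^2v=1,\quad yv^2=2,\quad v^3=3,\quad p_1y=0,\quad p_1v=3 .
\end{equation}
Since $w_2(B_-)=y$ is non-zero, $\pi_1(L)=\Z_2$. The reduction of $v$ is the only class in $H^2(M_0;\Z_2)$ whose lifts have $q_y$-square $2$ mod $4$. The proof of Theorem \ref{T:nonor} therefore shows that $v$ is dual to $B_+$ mod $2$, and that $y$ and $v'=v/2$ form a basis of $H^2(B_-)$.

Put $H'=\Z y\oplus\Z v'$, and let $\xi$ and $\lambda$ be the line bundles over $K_{H'}$ with classes $y$ and $2y$. The map $DB_-\to K_{H'}$ lifts on the boundary to a map $L\to S(\lambda)$ which induces isomorphisms on $\pi_1$ and $\pi_2$. Any manifold over $K_{H'}$ carries the classes $y$ and $v=2v'$.

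\begin{lemma}\label{L:RS}
There is a simply connected double disk bundle $M_1$, having $DB_-$ as one half and a non-orientable leaf in the other, with the following properties. The classes $y,v$ extend from $DB_-$ to $M_1$, $w_2(M_1)=y$, and \eqref{E:M0} holds except that $p_1v\equiv27\pmod{48}$.
\end{lemma}

\begin{proof}
By \cite{RS}, there is a homotopy equivalence $\varphi\colon B'\to B_+$, where $B'$ is smooth and not homeomorphic to $B_+$. Let $\eta_0\in[B_+,G/O]$ be its normal invariant. Recall that $\pi_j(G/O)=0,\Z_2,0,\Z,0$ for $j=1,\dots,5$, that the first $k$-invariant is $\beta\Sq^2$, and that $\pi_4(G/O)\to\pi_4(G/TOP)$ is multiplication by $2$; see \cite{KT}.

Let $\kappa\in H^2(B_+;\Z_2)$ be the first obstruction to the triviality of $\eta_0$. If $\kappa=0$, then $\eta_0$ comes from $H^4(B_+)=\Z_2$ and is trivial in $[B_+,G/TOP]$. As the non-orientable surgery group $L_5(\Z_2,-)$ vanishes \cite[Theorem 13A.1]{Wa2}, $\varphi$ would then be homotopic to a homeomorphism \cite[\S11.3]{FQ}. Hence $\kappa\ne0$. The Kervaire invariant of $\varphi$ is zero, and it equals $w_1^2\kappa[B_+]$ by \cite[Theorem 13B.5]{Wa2}. Only one non-zero class in $H^2(B_+;\Z_2)\cong\Z_2^2$ annihilates $w_1^2$. Now $y|_{B_+}$ is the non-zero torsion class, which reduces to $w_1^2$. Since $yv^2$ is even and $v^3$ is odd, it follows that $\kappa=v|_{B_+}$.

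Let $U$ be the twisted integral Thom class of $B_+$. Its square is an untwisted class in $H^4(M_0,DB_-)$, so $\beta\Sq^2$ annihilates the mod $2$ Thom class. There being no further obstructions in dimension six, the mod $2$ Thom class is the first obstruction of a map $\eta\colon M_0\to G/O$ which is constant on $DB_-$. The maps $\eta|_{B_+}$ and $\eta_0$ differ by an element of $H^4(B_+)=\Z_2$. This group is generated by the restriction of $U^2$, because $v^3$ is odd. After altering $\eta$ by $U^2$ if necessary, $\eta|_{B_+}=\eta_0$.

Let $p_1(\eta)$ be the Pontryagin class of the underlying stable bundle. As $\eta$ is constant on $B_-$, one has $p_1(\eta)y=0$, and so $p_1(\eta)v=p_1(\eta)[\CP^2]$. Because of the $k$-invariant, $[\CP^2,G/O]\cong\Z$, and twice a generator comes from a generator of $\pi_4(G/O)$, on which $p_1=\pm48$. The first obstruction $v$ of $\eta$ is non-zero on $\CP^2$. Thus $\eta|_{\CP^2}$ is an odd multiple of a generator, and $p_1(\eta)v\equiv24\pmod{48}$.

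Represent $\eta$ by a degree-one normal map $M'\to M_0$ which is the identity over $DB_-$ and is the pull-back of $\varphi$ over a smaller copy of $DB_+$. Then $M'$ has the required $w_2$ and the required numbers. The part of $M'$ over the intervening collar is a $\xi$-bordism over $S(\lambda)$ between $L$ and $\varphi^*L$. Proposition \ref{P:straight}, with $\pi=\Z_2$, makes it a product. The resulting manifold $M_1$ is simply connected, because $B_-$ is.
\end{proof}

\begin{theorem}\label{T:iii}
If {\rm(iii)} holds, then $M$ is a double disk bundle.
\end{theorem}

\begin{proof}
As $q_y$ is even and unimodular, $w_2(M)=y$, $\det q_y=-1$ and $y^2v$ is odd. Moreover, \eqref{E:cong} holds by Theorem \ref{T:WJ}. Hence
\[
\gamma(M):=p_1v-v^3-3yv^2-3y^2v\equiv3(v^3+yv^2)\equiv15\pmod{24}.
\]
Modulo $48$, one has $\gamma(M_0)\equiv39$ and $\gamma(M_1)\equiv15$. Choose $i$ with $\gamma(M_i)\equiv\gamma(M)\pmod{48}$, and let $\Delta$ denote a characteristic number of $M$ minus that of $M_i$. Define a trilinear form and a linear form $p$ on $H'$ by
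\begin{gather*}
y^3=\Delta(y^3),\quad y^2v'=\tfrac12\Delta(y^2v),\quad yv'^2=\tfrac14\Delta(yv^2),\quad v'^3=\tfrac18\Delta(v^3),\\
py=\Delta(p_1y)=4y^3,\qquad pv'=\tfrac12\Delta(p_1v).
\end{gather*}
These are integers, $y^3$ is divisible by $16$, and $yv'^2$ is even. For $a\in H'$, put $F(a)=(y+2a)^3-p(y+2a)$. The numbers $F(0)=-3y^3$, $F(y)=15y^3$ and $F(v')-F(0)=-\Delta\gamma$ are divisible by $48$. Furthermore,
\[
F(a+b)-F(a)-F(b)+F(0)=24\,(a^2b+ab^2+aby).
\]
Modulo $2$, the last factor is bilinear and vanishes on pairs of basis vectors. Thus $F\equiv0\pmod{48}$. By Theorem \ref{T:WJ}, these forms are realized by a closed manifold $N$ with $w_2(N)=y$. By construction, $M$ and $M_i\sqcup N$ have the same characteristic numbers in $y$, $v$ and $p_1$.

Consider the $\xi$-manifold $DB_-\sqcup N$ over $K_{H'}$. Take the tautological section of $\lambda$ on $DB_-$ and a transverse section on $N$. The zero set $Y$ has signature $0$, since $\sigma(B_-)=0$ and $2py=8y^3$. In terms of numbers on $M$,
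\[
y^2[Y]=2y^3,\qquad yv'[Y]=y^2v,\qquad v'^2[Y]=\tfrac12yv^2 .
\]
This form on $H'$ is odd, has determinant $-1$, and has $y$ as a characteristic element. It is thus realized by $B=\CP^2\#\overline{\CP}^2$. By Lemma \ref{L:replace} and Proposition \ref{P:straight}, with $\pi=\Z_2$, the manifold $DB_-\sqcup N$ is bordant relative to $L$ to $D(\lambda|_B)$.

Glue in the other half of $M_i$. The result is a simply connected double disk bundle $M'$ with $w_2(M')=y$ and with the characteristic numbers of $M$. By Theorem \ref{T:nonor}, $H^3(M')=0$ and $b_2(M')=2$. As $q_y$ is unimodular on their span, $y$ and $v$ form a basis of $H^2(M')$. Hence $M'\cong M$.
\end{proof}

This completes the proof of Theorem \ref{A}, and Corollary \ref{B} is immediate.

\begin{proof}[Proof of Corollary \ref{C}]
Let $H$ be the ring of integers of a cubic field $k$. Theorem \ref{T:WJ} provides a manifold $M_k$ with $a^3=6N_{k/\Q}(a)$, $w_2=0$ and $p_1=0$. Its complex cohomology ring is that of $\sph^2\x\sph^2\x\sph^2$. Its rational cohomology ring is therefore a complete intersection, and $M_k$ is rationally elliptic. The determinant of $q_x$ is a non-zero multiple of $N_{k/\Q}(x)$, so no product of two non-zero rational classes of degree two vanishes. Thus (iv) fails for every manifold of this rational homotopy type, and the other cases are excluded by $b_2=3$. Finally, $k$ is recovered as the field of definition of a linear factor of the cubic form.
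\end{proof}

\begin{remark}\label{R:geog}
Let $Q$ be a unimodular form of rank at least three on a lattice $A$. By Theorem \ref{T:WJ}, there is a manifold $M_Q$ with $H=\Z s\oplus A$, with $w_2$ the characteristic class of $Q$, and with $(as+u)^3=3aQ(u,u)$ and $p_1(as+u)=3a\sigma(Q)$. Suppose that $x_\pm=a_\pm s+u_\pm$ satisfy (iv). Modulo a prime dividing $a_\pm$, the form $q_{x_\pm}$ would have rank at most two, so $|a_\pm|=1$. Hence $H/\langle x_-\rangle\cong A$, with induced form $a_+Q$, and $Q$ is smooth. Conversely, if $Q$ is the intersection form of a simply connected $X^4$, then $M_Q\cong\sph^2\x X$. Thus $M_Q$ is a double disk bundle precisely when $Q$ is smooth, and any classification in dimension six must involve the geography of $4$-manifolds.
\end{remark}

\section{Double disk bundles in dimension $7$}\label{S:7}

Throughout this section, $M=DB_-\cup_LDB_+$ is simply connected of dimension seven. Let $U$ denote $H^4(M)$ modulo torsion, a lattice of rank $b_3(M)$.

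\begin{proposition}\label{P:7}
If $b_2(M)\ge2$, then one of the following holds.
\begin{enumerate}[\rm(1)]
\item $b_3(M)=1$, and for some $u\in H^3(M;\Q)$ the form $(a,b)\mapsto uab[M]$ on $H^2(M;\Q)$ is the rationalization of a unimodular form.
\item There are primitive classes $y_\pm\in H^2(M)$ such that $y_-y_+=0$ in $U$ and multiplication by either of them maps $H^2(M)$ onto $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F$ be the homotopy fiber of $L\to M$. By \cite[Remark 7.8]{DGK}, either $\ell_-=\ell_+\le2$ and both leaves are orientable, or $M$ is rationally elliptic. In the latter case the rational homotopy of $M$ lies in degrees $2$ and $3$ \cite{He}. Then \cite[Theorem 4.11 and Table 1]{DGK} show that $F$ has the rational factor $\Omega\sph^3$, which again implies the first alternative.

\emph{Suppose that $\ell_\pm=2$.} The leaves are simply connected $4$-manifolds, and $A_\pm=H^2(B_\pm;\Q)$ are hyperplanes in $H^2(L;\Q)$. By Mayer--Vietoris, $H^2(M;\Q)=A_-\cap A_+$ and $H^3(M;\Q)=H^2(L;\Q)/(A_-+A_+)$. If $A_-=A_+$, then (1) holds with $u$ dual to $B_-$. Otherwise $b_4(M)=b_3(M)=0$. In that case $H^2(M;\Q)$ is an isotropic hyperplane for the non-degenerate form on $A_-$, contrary to $b_2(M)\ge2$.

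\emph{Suppose that $\ell_\pm=1$ and $x_\pm\ne0$.} Write $x_\pm=m_\pm y_\pm$, with $y_\pm$ primitive and $m_\pm>0$. By \eqref{E:pi1}, $H^1(B_+)=0$, and $H^4(B_+)\cong H_1(B_+)$ has order $m_-$. By \eqref{E:les}, $H^2(M)\to H^2(B_-)$ is surjective, and the image of $H^2(B_-)\to H^4(M)$ has index at most $m_-$. The composite is multiplication by $x_-$. Hence
\[
m_-\ \ge\ [U:x_-H^2(M)]\ =\ m_-^{\,b_3(M)}\,[U:y_-H^2(M)].
\]
It follows that $y_-H^2(M)=U$, this being trivial if $b_3(M)=0$. The same applies to $y_+$, and $x_-x_+=0$, so (2) holds.

\emph{Suppose that $\ell_\pm=1$ and, say, $x_-=0$.} Then $\pi_1(B_+)=\Z$. Let $X$ be the universal cover of $B_+$. Here $F\simeq_\Q\sph^1\x\sph^1\x\Omega\sph^3$, and $\pi_3(M)\to\pi_2(F)$ is rationally surjective by \cite[Theorem 4.11]{DGK}. The homotopy sequences of $F\to L\to M$ and $\sph^1\to L\to B_+$ give
\[
b_2(X)=\rank\pi_2(B_+)=\rank\pi_2(L)-\rank\pi_1(L)+2=b_2(M).
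\]
The maps $H^2(M;\Q)\to H^2(B_+;\Q)\to H^2(X;\Q)$ are injective, by \eqref{E:les} and the Wang sequence respectively. They are therefore isomorphisms.

As $L$ is nilpotent, its homotopy groups are finitely generated. Hence so are the homotopy and homology groups of $X$. By Milnor's duality theorem \cite{Mi2}, $X$ satisfies four-dimensional Poincar\'e duality over every field, and so its intersection form is unimodular. Let $u\in H^3(M)$ be the image in \eqref{E:les} of a generator $\alpha\in H^1(B_+)$. By the Wang sequence, the form $uab[M]=\pm\alpha ab[B_+]$ is a non-zero multiple of the intersection form of $X$.

In particular, $u$ is rationally non-zero, so $H^2(M;\Q)\to H^2(B_-;\Q)$ is surjective. Since $x_-=0$, the map $H^2(B_-;\Q)\to H^4(M;\Q)$ vanishes. Thus $H^4(M;\Q)$ injects into $H^4(B_+;\Q)\cong\Q$, and (1) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Each listed manifold is a sphere or fibers over one, and so is a double disk bundle \cite[Proposition 3.1]{DGK}. Conversely, a double disk bundle $M$ with $b_2\le2$ is rationally elliptic \cite[Theorem A]{DGK}. Herrmann's classification \cite{He}, recalled in \cite[Section 7]{DGK}, leaves only one family to consider besides the listed types. Its members have $b_2=2$ and $b_3=1$, and they are classified by the discriminant $\delta\in\Q^*/(\Q^*)^2$ of the non-degenerate form $Q(a,b)=ab\in U\cong\Z$. The values $\delta=1$ and $\delta=-1$ correspond to $\sph^3\x(\CP^2\#\CP^2)$ and $\sph^3\x\sph^2\x\sph^2$.

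In case (1) of Proposition \ref{P:7}, clearly $\delta=\pm1$. In case (2), if $y_+=\pm y_-$, then $Q$ is isotropic and $\delta=-1$. Otherwise, identify $H^2(M)$ with $\Z^2$. Both $Q(y_+,\cdot)$ and $\det(\cdot,y_-)$ are surjections onto $\Z$ which annihilate $y_-$, so they agree up to sign. The same holds with $y_\pm$ interchanged. Hence
\[
|Q(y_+,y_+)|=|\det(y_+,y_-)|=|Q(y_-,y_-)| .
\]
As $y_-,y_+$ is an orthogonal basis over $\Q$, it follows that $\delta=\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
For $b_2\le1$, the claim follows from Theorem \ref{D}. For $b_2\ge2$, Proposition \ref{P:7} gives $b_3\le b_2-1$, because in case (2) the surjection defined by $y_-$ annihilates $y_+$.

It remains to realize $(b_2,b_3)=(k+1,r)$ for $k\ge1$ and $0\le r\le k$. Let $B$ be the connected sum of $k$ copies of $\sph^2\x\sph^3$, and let $DB\to B$ be a $D^2$-bundle with primitive Euler class. Its boundary $L$ is simply connected. By the Gysin sequence, $H^2(B)$ surjects onto $H^2(L)\cong\Z^{k-1}$, and $H^3(B)$ embeds as a Lagrangian summand $A$ of $H^3(L)\cong\Z^{2k}$.

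By Wall's Splitting Theorem \cite{Wa1}, $L$ has a connected summand $\#_k(\sph^3\x\sph^3)$ carrying all of $H^3(L)$. Every symplectic automorphism of $H^3(L)$ is induced by a diffeomorphism supported in this summand \cite{Kr1}. Choose such a diffeomorphism $f$ with $\rank(A\cap f^*A)=r$. The manifold $DB\cup_fDB$ is simply connected. By Mayer--Vietoris, it has $b_2=2k-(k-1)=k+1$ and $H^3\cong A\cap f^*A$, as required.
\end{proof}

\end{document}
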